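\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,charter}
\usepackage[colorlinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}~\big|~{#2}\big\}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathsf E}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\RP}{\left[0,+\infty\right[}
\newcommand{\RPP}{\left]0,+\infty\right[}
\newcommand{\zeroun}{\left]0,1\right[}
\newcommand{\pinf}{{+\infty}}
\newcommand{\minf}{{-\infty}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Fix}{Fix}
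\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=1pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{\sffamily\huge Strong Convergence at the Threshold\\
of Fej\'er Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bfseries Abstract}.
Fej\'er monotonicity underlies the theory of projection, proximal,
and splitting methods in Hilbert spaces, but it delivers only weak
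convergence. We determine how much of this property must be given
up to obtain strong convergence. First, no deterministic Fej\'er
monotone method converges strongly on all two-set feasibility
problems, however it uses the projectors, and no post-processing
recovers its weak limit in norm. This accounts at once for the
known failures of alternating projections, Douglas--Rachford
splitting, and ergodic averaging, and the argument covers FISTA as
well. Second, an arbitrarily small relaxation suffices. An explicit
correction of each step, of relative size $\varepsilon$, makes
every Fej\'er scheme converge strongly. It requires no anchor and no
additional operator evaluation, and it retains the Fej\'er
inequality up to a single factor $1+\varepsilon$. Applications are
given to reconstruction from prescribed proximal points under
arbitrary control, to accelerated minimization, and to stochastic
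monotone inclusions. A variant operates in every uniformly convex
Banach space.

\section{Introduction}
\label{sec:1}

Consider a real Hilbert space $\HH$, disjoint at most countable
sets $J$ and $K$, closed convex subsets $(C_j)_{j\in J}$ of $\HH$,
firmly nonexpansive operators $(F_k)_{k\in K}$ on $\HH$, and points
$(p_k)_{k\in K}$ in $\HH$. Combettes and Woodstock \cite{Comb21}
have shown that the model
\begin{equation}
\label{e:1}
\text{find}\;\;x\in\bigcap_{j\in J}C_j\quad\text{such that}\quad
(\forall k\in K)\quad F_kx=p_k
\end{equation}
describes the recovery of a function from many types of nonlinear
observations, including clipping and thresholding. Its solution set
$Z$ is closed and convex, and we assume that $Z\neq\varnothing$.
The natural algorithms for \eqref{e:1} move from the current
iterate $x_n$ to a point $t_n$ which satisfies
\begin{equation}
\label{e:2}
(\forall z\in Z)\quad\|t_n-z\|\leq\|x_n-z\|,
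\end{equation}
and they set $x_{n+1}=t_n$. The resulting sequence is called
\emph{Fej\'er monotone}. The same mechanism drives a large part of
monotone operator splitting \cite{Livre1,Comb24}. It is the source
of stability, of bounds on the residuals, and of linear rates under
error bounds.

In the linear setting of \cite{Youl78}, the iterates converge
strongly. In general, only weak convergence can be expected, a fact
which has been established one algorithm at a time. Counterexamples
are due to Genel and Lindenstrauss \cite{Gene75} for firmly
nonexpansive iterations, to G\"uler \cite{Gule91} for the proximal
point algorithm, to Hundal \cite{Hund04} for alternating
projections, and to B\`ui and Combettes \cite{Buic20} for the
Douglas--Rachford algorithm. The most recent ones concern the
Douglas--Rachford algorithm for two convex sets \cite{Builw26},
Ces\`aro means \cite{Baus26a,Baus26b}, and FISTA \cite{Fist26}.
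None of these results rules out that a more clever Fej\'er monotone
method always converges strongly.

The standard remedy is to tie the iterates to an anchor $x_0$.
Haugazeau's construction \cite{Haug68}, which Bauschke and
Combettes \cite{Moor01} developed into a general weak-to-strong
convergence principle, forces strong convergence to $\proj_Zx_0$.
This is the route taken in \cite{Comb21}, and a stochastic version
appears in \cite{Mada26}. Halpern's iteration \cite{Halp67} and its
adaptive form \cite{Hexu24} serve the same purpose. Anchoring,
however, discards the Fej\'er inequality, and its consequences may
be lost. Thus, Halpern's iteration
$x_{n+1}=\alpha_nx_0+(1-\alpha_n)Tx_n$, with
$\sum_{n\in\NN}\alpha_n=\pinf$ and $x_0\neq0$, does not converge
linearly even for $T=0$. One is led to ask whether such a sacrifice
is necessary.

\begin{problem}
\label{prob:1}
Let $c\in\left[1,\pinf\right[$ and call a sequence
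$(x_n)_{n\in\NN}$ \emph{$c$-Fej\'er monotone} with respect to $Z$
if
\begin{equation}
\label{e:3}
(\forall z\in Z)(\forall n\in\NN)(\forall m\geq n)\quad
\|x_m-z\|\leq c\|x_n-z\|.
\end{equation}
Is there a method which evaluates the operators
$(\proj_{C_j})_{j\in J}$ and $(F_k)_{k\in K}$ finitely many times
per iteration and whose iterates, for every consistent problem
\eqref{e:1}, are $c$-Fej\'er monotone and converge strongly to a
solution?
\end{problem}

We solve Problem~\ref{prob:1} for deterministic methods in every
infinite-dimensional space.
\begin{itemize}
\item
For $c=1$, the answer is negative, already for a hyperplane and a
closed convex set (Theorem~\ref{t:1}).
\item
For every $c>1$, the answer is positive (Theorem~\ref{t:2} and
Proposition~\ref{p:2}).
\item
For no value of $c$ can the limit be required to be $\proj_Zx_0$
(Proposition~\ref{p:1}). Hence, no best approximation method
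provides the positive answer.
\end{itemize}
The positive answer comes from a new weak-to-strong convergence
principle, which is the main result of the paper and is not tied to
\eqref{e:1}. The update $x_{n+1}=t_n$ is replaced by an explicit
one which satisfies $\|x_{n+1}-t_n\|\leq\varepsilon\|t_n-x_n\|$ and
does not depend on how $t_n$ was produced. The iterates then
converge strongly as soon as the partial sums of
$\sum_n(\|t_n-z\|^2-\|x_n-z\|^2)$ are bounded above for a single
point $z\in\HH$. Since weak compactness plays no role in the proof,
the principle also applies to schemes which do not converge weakly
to begin with. Its cost is the storage of auxiliary vectors, the
number of which tends to infinity, albeit as slowly as one wishes.

The negative results are proved in Section~\ref{sec:2} and the
convergence principle in Section~\ref{sec:3}. Section~\ref{sec:4}
applies it to \eqref{e:1}, to an accelerated minimization method,
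and to a stochastic splitting method. Banach spaces are the topic
of Section~\ref{sec:5}.

\medskip\noindent
{\bfseries Notation.}
We write $\scal{\cdot}{\cdot}$ for the scalar product of $\HH$,
$\weakly$ for weak convergence, $\to$ for strong convergence, and
$B(z;r)$ for the closed ball with center $z$ and radius $r$. Given
a nonempty closed convex set $C$, $\proj_C$ is its projector, $d_C$
its distance function, and $\rec C=\menge{v\in\HH}{C+v\subset C}$
its recession cone. An operator $T\colon\HH\to\HH$ with fixed point
set $\Fix T$ is firmly quasinonexpansive if
$\scal{z-x}{Tx-x}\geq\|Tx-x\|^2$ for every $x\in\HH$ and every
$z\in\Fix T$. Other terminology is that of \cite{Livre1}.

\section{Obstructions to strong convergence}
\label{sec:2}

Throughout this section, $\HH$ is infinite-dimensional, $A$ is a
closed affine hyperplane of $\HH$, and $x_0\in A$. We describe the
class of methods in Section~\ref{sec:21}, build problems that they
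cannot tell apart in Section~\ref{sec:22}, and draw the conclusions
in Section~\ref{sec:23}.

\subsection{Methods based on projections}
\label{sec:21}

\begin{definition}
\label{d:1}
An \emph{instance} is a closed convex set $B\subset\HH$ such that
$Z=A\cap B\neq\varnothing$. A \emph{method} is a deterministic
procedure which knows $A$ and $x_0$ and performs a succession of
actions of two kinds: submit a \emph{query} $q\in\HH$ and receive
the \emph{answer} $\proj_Bq$, or output the next iterate. Each
action is an arbitrary function of the previous actions and
answers, and infinitely many iterates $x_1,x_2,\ldots$ are output
on every instance. A method is \emph{progressive} if there exists a
summable sequence $(\varepsilon_n)_{n\in\NN}$ in $\RP$ such that,
on every instance,
\begin{equation}
\label{e:prog}
(\forall v\in\rec Z)(\forall n\in\NN)\quad
\scal{x_{n+1}-x_n}{v}\geq-\varepsilon_n\|v\|.
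\end{equation}
\end{definition}

A method may be discontinuous, it may have unlimited memory, and it
may leave the span of its past answers. It may in particular
evaluate the firmly nonexpansive operator $(\proj_A+\proj_B)/2$,
the fixed point set of which is $Z$, or the smooth convex function
$d_A^2+d_B^2$ and its gradient. Fixed point methods and first-order
minimization methods are therefore covered by Definition~\ref{d:1}.

\begin{example}
\label{ex:1}
The following methods are progressive.
\begin{enumerate}
\item
\label{ex:1i}
Every Fej\'er monotone method and, more generally, every method
such that $\|x_{n+1}-z\|\leq\|x_n-z\|+\varepsilon_n$ for all
$z\in Z$, where $(\varepsilon_n)_{n\in\NN}$ is a fixed summable
sequence in $\RP$. Indeed, given a unit vector $v\in\rec Z$,
replace $z$ by $z+\lambda v$ and use the fact that
$\|x-z-\lambda v\|-\lambda\to\scal{z-x}{v}$ as $\lambda\to\pinf$.
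\item
\label{ex:1ii}
The inertial method
$x_{n+1}=\proj_B(\proj_A(x_n+\alpha_n(x_n-x_{n-1})))$, where
$x_{-1}=x_0$ and $\alpha_n\geq0$. This includes FISTA \cite{Beck09}
applied to the minimization of $d_A^2/2$ over $B$. Indeed, the
projectors do not increase the distance to any point of $Z$, and
the argument of \ref{ex:1i} gives
$\scal{x_{n+1}-x_n}{v}\geq\alpha_n\scal{x_n-x_{n-1}}{v}$.
\item
\label{ex:1iii}
The Douglas--Rachford shadow sequence $x_n=\proj_Aw_n$, where
$w_0=x_0$ and $w_{n+1}=w_n+\proj_B(2x_n-w_n)-x_n$. Indeed,
$(w_n)_{n\in\NN}$ is an orbit of a nonexpansive operator which
fixes the points of $Z$, so that \ref{ex:1i} applies to it, and
$x_n-w_n$ is orthogonal to $\rec Z$.
\end{enumerate}
\end{example}

\subsection{Indistinguishable instances}
\label{sec:22}

Fix a unit vector parallel to $A$ and a unit vector normal to $A$,
and let $\GG$ be the orthogonal complement of their span. Once an
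origin has been selected in $A$, we can write
\begin{equation}
\label{e:coord}
\HH=\RR\times\GG\times\RR\quad\text{and}\quad
A=\RR\times\GG\times\{0\}.
\end{equation}
Given $w\in\GG$, the origin can be selected so that $x_0=(0,w,0)$.
We denote by $\Xi$ the set of sequences $\eta=(\eta_k)_{k\in\NN}$
of rational numbers such that $\eta_0=1$ and $(\forall k\in\NN)$
$0\leq\eta_{k+1}\leq\eta_k/2$.

The next lemma allows us to shrink the solution set at an
arbitrarily late stage without the method noticing. The role of the
first coordinate is to keep the method from ever receiving a
solution as an answer.

\begin{lemma}
\label{l:1}
Let $(D_k)_{k\in\NN}$ be a decreasing sequence of closed convex
subsets of $\GG$ which contain $0$, and consider finitely many
methods. Then there exist $\theta\in\RR$ and instances
$(B_\eta)_{\eta\in\Xi}$ such that the following hold:
\begin{enumerate}
\item
\label{l:1i}
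$(\forall\eta\in\Xi)$
$A\cap B_\eta=\{\theta\}\times\big(\bigcap_{k\in\NN,\,\eta_k>0}
D_k\big)\times\{0\}$.
\item
\label{l:1ii}
Let $\eta\in\Xi$ and $k\in\NN$ be such that $\eta_k>0=\eta_{k+1}$,
and let $n\in\NN$. Then there exists $\alpha\in\RPP$ such that each
of the methods outputs the same first $n$ iterates on $B_\eta$ and
on $B_{\eta'}$ whenever $\eta'\in\Xi$ satisfies
$(\eta'_0,\ldots,\eta'_k)=(\eta_0,\ldots,\eta_k)$ and
$\eta'_{k+1}\leq\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta\in\zeroun$ be irrational and let $\eta\in\Xi$. For
every $l\in\NN$, let $P_l$ be the closed dyadic interval of length
$2^{-l}$ which contains $\theta$. Define closed convex sets by
\begin{equation}
\label{e:B}
(\forall L\in\NN)\quad B^L_{\theta,\eta}=
\bigcap_{l=0}^L\menge{(\xi,u,\sigma)\in\HH}
{\sigma\geq2^{-l}d_{P_l}(\xi)\;\text{and}\;
\sigma\geq\eta_ld_{D_l}(u)}
\end{equation}
and $B_{\theta,\eta}=\bigcap_{L\in\NN}B^L_{\theta,\eta}$. Since
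$\bigcap_{l\in\NN}P_l=\{\theta\}$, the set $A\cap B_{\theta,\eta}$
is as in \ref{l:1i}. In particular, all these sets are instances.

Take $q=(\xi,u,\sigma)\in\HH$ such that $\xi\neq\theta$, and let
$p=(\xi',u',\sigma')$ be its projection onto $B_{\theta,\eta}$. We
claim that
\begin{equation}
\label{e:claim}
\sigma'>0\quad\text{and, for all sufficiently large $L$,}\quad
p=\proj_{B^L_{\theta,\eta}}q.
\end{equation}
Set $\psi=\sup_{l\in\NN}2^{-l}d_{P_l}$. For every $L\in\NN$,
$\theta$ lies in the interior of $P_L$ and
$0\leq\psi\leq2^{-L}|\cdot-\theta|$ on $P_L$. Therefore
$\psi(\theta+\lambda)=o(\lambda)$ as $\lambda\to0$. It is clear
that $\sigma'\geq0$. If $\sigma'=0$, then $\xi'=\theta$ and, for
every $\lambda\in\RR$,
$p_\lambda=(\theta+\lambda,u',\psi(\theta+\lambda))\in
B_{\theta,\eta}$. Hence
\begin{equation}
(\forall\lambda\in\RR)\quad
0\geq\scal{q-p}{p_\lambda-p}
=(\xi-\theta)\lambda+\sigma\psi(\theta+\lambda),
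\end{equation}
which forces $\xi=\theta$. Thus $\sigma'>0$. Next, for every $l>L$,
we have $2^{-l}d_{P_l}\leq2^{-L}|\cdot-\theta|$ and
$\eta_ld_{D_l}\leq2^{-L}\|\cdot\|$. Consequently, as soon as
$2^{-L}(|\xi'-\theta|+\|u'\|)<\sigma'$, the sets $B_{\theta,\eta}$
and $B^L_{\theta,\eta}$ coincide in a neighborhood of $p$. Then $p$
is a local, hence global, minimizer of $\|\cdot-q\|$ over the
convex set $B^L_{\theta,\eta}$. This proves \eqref{e:claim}.

Each set $B^L_{\theta,\eta}$ is determined by finitely many dyadic
intervals and rational numbers. Hence, as $\theta$, $\eta$, and $L$
vary, these sets form a countable family, and the set $Q$ of all
the queries that our methods submit on members of this family is
countable. We now fix an irrational number $\theta\in\zeroun$ which
is not the first coordinate of a point in $Q$, and we set
$B_\eta=B_{\theta,\eta}$.

Let $\eta\in\Xi$ and run one of the methods on $B_\eta$. Suppose
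that its first $m\in\NN$ queries lie in $Q$. By \eqref{e:claim},
for $L$ large, they receive the same answers on
$B^L_{\theta,\eta}$ as on $B_\eta$. The next query is thus the same
in both runs, and it lies in $Q$. By induction, every query lies in
$Q$ and, by \eqref{e:claim}, every answer has a strictly positive
last coordinate.

To prove \ref{l:1ii}, consider the finitely many answers
$(\xi',u',\sigma')$ that the methods receive on $B_\eta$ before
they output their $n$th iterate. Choose $\alpha\in\RPP$ so that
$\alpha\|u'\|\leq\sigma'$ for all of them, and let $\eta'$ be as in
\ref{l:1ii}. Then $B_{\eta'}\subset B_\eta$ and, since
$\eta'_ld_{D_l}(u')\leq\alpha\|u'\|$ for every $l>k$, all these
answers lie in $B_{\eta'}$. They are therefore also the projections
of the corresponding queries onto $B_{\eta'}$, and the two runs
agree up to the $n$th iterate.
\end{proof}

\subsection{Two impossibility results}
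\label{sec:23}

\begin{theorem}
\label{t:1}
Consider a progressive method, with iterates $(x_n)_{n\in\NN}$, and
an arbitrary method, with iterates $(y_n)_{n\in\NN}$. Then there
exists an instance on which the following property fails:
\begin{equation}
\label{e:both}
(y_n)_{n\in\NN}\;\text{converges strongly to a point in $Z$}
\quad\text{and}\quad x_n-y_n\weakly0.
\end{equation}
In particular, the following hold:
\begin{enumerate}
\item
\label{t:1i}
No progressive method, and hence no Fej\'er monotone method,
converges strongly to a solution on every instance.
\item
\label{t:1ii}
If a progressive method converges weakly to a solution on every
instance, then no method converges strongly to the same limit on
every instance.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(e_i)_{i\in\NN}$ be an orthonormal sequence in $\GG$ and
define a $1$-Lipschitzian curve of unit vectors by
\begin{equation}
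(\forall i\in\NN)(\forall\tau\in[0,\pi/2])\quad
\gamma(i\pi/2+\tau)=(\cos\tau)e_i+(\sin\tau)e_{i+1}.
\end{equation}
Set $\tau_0=0$ and, for every $k\in\NN$,
$\tau_{k+1}=\tau_k+1/(k+2)$ and $v_k=\gamma(\tau_k)$, and let $D_k$
be the closed convex cone generated by $\{v_l\}_{l\geq k}$. Since
$\tau_k\to\pinf$, each $e_i$ is orthogonal to $D_k$ for $k$ large.
As $D_0$ lies in the closed span of $(e_i)_{i\in\NN}$, we get
$\bigcap_{k\in\NN}D_k=\{0\}$. Now let
$u=\sum_{l\geq k}\alpha_lv_l$ be a finite combination with
nonnegative coefficients. The vectors $(v_l)_{l\in\NN}$ have
pairwise nonnegative scalar products, whence
$\alpha_k\leq\scal{u}{v_k}\leq\|u\|$. Moreover,
$u+\alpha_k(v_{k+1}-v_k)\in D_{k+1}$. By density,
\begin{equation}
\label{e:slow}
(\forall k\in\NN)(\forall u\in D_k)\quad
d_{D_{k+1}}(u)\leq\frac{\|u\|}{k+2}.
\end{equation}
Set $\rho_k=\sqrt{(k+2)/(k+1)}$, so that $\rho_k>1$ and
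$\rho_{k+1}^2=(1-(k+2)^{-2})\rho_k^2$. With
$(\varepsilon_n)_{n\in\NN}$ as in \eqref{e:prog}, select the origin
so that $x_0=(0,(2+\sum_{n\in\NN}\varepsilon_n)v_0,0)$, and apply
Lemma~\ref{l:1} to the two methods.

Assume that \eqref{e:both} holds on every instance. We construct
inductively the entries of a sequence $\eta\in\Xi$, all strictly
positive. Once $\eta_0,\ldots,\eta_k$ are known, we set
$\eta^k=(\eta_0,\ldots,\eta_k,0,0,\ldots)$. By
Lemma~\ref{l:1}\ref{l:1i}, on $B_{\eta^k}$, both $(x_n)_{n\in\NN}$
and $(y_n)_{n\in\NN}$ converge weakly to a point $(\theta,u_k,0)$,
where $u_k\in D_k$. The construction will ensure that
\begin{equation}
\label{e:inv}
\|u_k\|>\rho_k.
\end{equation}
For $k=0$, $(0,v_0,0)$ lies in the recession cone of the solution
set, and \eqref{e:prog} yields $\scal{u_0}{v_0}\geq2>\rho_0$. Now
suppose that \eqref{e:inv} holds for some $k\in\NN$ and set
$p=\proj_{D_{k+1}}u_k$. Since $D_{k+1}$ is a closed convex cone,
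\eqref{e:slow} gives
\begin{equation}
\scal{u_k}{p}=\|p\|^2=\|u_k\|^2-d^2_{D_{k+1}}(u_k)>\rho_{k+1}^2.
\end{equation}
Set $v=(0,p/\|p\|,0)$. Then
$\scal{(\theta,u_k,0)}{v}=\|p\|>\rho_{k+1}$, and there exists
$n_k>k$ such that, on $B_{\eta^k}$,
\begin{equation}
\label{e:nk}
\scal{y_{n_k}}{v}>1\quad\text{and}\quad
\scal{x_{n_k}}{v}-\sum_{n\geq n_k}\varepsilon_n>\rho_{k+1}.
\end{equation}
Let $\alpha$ be provided by Lemma~\ref{l:1}\ref{l:1ii} for $\eta^k$
and $n_k$, and choose a rational number $\eta_{k+1}$ in
$\left]0,\min\{\alpha,\eta_k/2\}\right]$. On $B_{\eta^{k+1}}$, the
iterate $x_{n_k}$ is unchanged and $v$ lies in the recession cone
of the solution set. Hence, \eqref{e:prog} and \eqref{e:nk} yield
$\|u_{k+1}\|\geq\lim_n\scal{x_n}{v}>\rho_{k+1}$, which completes
the induction.

Finally, run the second method on $B_\eta$. The only solution is
$z=(\theta,0,0)$. For every $k\in\NN$, Lemma~\ref{l:1}\ref{l:1ii}
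asserts that $y_{n_k}$ is the same as on $B_{\eta^k}$, and
\eqref{e:nk} then gives $\|y_{n_k}-z\|>1$. This contradicts
\eqref{e:both}. Assertion~\ref{t:1i} is the case when the two
methods coincide, and \ref{t:1ii} is immediate.
\end{proof}

\begin{remark}
\label{r:1}
In view of Example~\ref{ex:1}, Theorem~\ref{t:1}\ref{t:1i} shows
that firmly nonexpansive iterations, alternating projections, the
Douglas--Rachford algorithm, and FISTA can fail to converge
strongly. It applies equally to the extrapolated methods of
\cite{Numa06} and to every Fej\'er monotone line search.
Theorem~\ref{t:1}\ref{t:1ii} shows that neither Ces\`aro averaging
nor any other limit-preserving transformation repairs this, even
with extra projections at its disposal. Unlike the examples of
\cite{Baus26b,Builw26,Hund04}, our instance is not explicit. The
idea of turning a vector slowly so that its norm is almost
preserved is that of \cite{Bail78,Gene75,Hund04}, and the curve
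$\gamma$ is Hundal's. Adapting the instance to the queries is the
resisting oracle technique of \cite{Nemi83}.
\end{remark}

Our second result concerns best approximation methods, such as
those of \cite{Moor01,Comb21,Haug68}.

\begin{proposition}
\label{p:1}
Let $c\in\left[1,\pinf\right[$. There is no method whose iterates,
on every instance, are $c$-Fej\'er monotone with respect to $Z$ and
converge strongly to $\proj_Zx_0$.
\end{proposition}
\begin{proof}
Suppose that such a method exists. Let $e_0$ and $e_1$ be
orthonormal vectors in $\GG$, and set $a=1/(2c)$, $w=(1+a^2)e_1$,
$u_0=a^2e_1$, and $u_1=ae_0+a^2e_1$. Further, set
$D_0=\conv\{0,u_0,u_1\}$ and, for every $k\geq1$,
$D_k=\conv\{0,u_1\}$. Since $w-u_0=e_1$ and
$\scal{\cdot}{e_1}\leq a^2$ on $D_0$, we have $\proj_{D_0}w=u_0$.
Since $\scal{w}{u_1}=\|u_1\|^2$, we have $\proj_{D_1}w=u_1$. Select
the origin so that $x_0=(0,w,0)$, apply Lemma~\ref{l:1}, and set
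$z=(\theta,0,0)$. On $B_{(1,0,0,\ldots)}$, the iterates converge to
$(\theta,u_0,0)$ and hence $\|x_n-z\|\leq2a^2$ for some $n\in\NN$.
For a sufficiently small rational number $\eta_1>0$, the iterate
$x_n$ is the same on $B_{(1,\eta_1,0,\ldots)}$. On this instance,
$z$ is a solution and the iterates converge to $(\theta,u_1,0)$.
Thus, \eqref{e:3} yields $a<\|u_1\|\leq2ca^2=a$, which is absurd.
\end{proof}

\section{A weak-to-strong convergence principle based on
saturation}
\label{sec:3}

We return to an arbitrary real Hilbert space $\HH$. In the
following algorithm, an underlying scheme proposes a point $t_n$ at
iteration $n$. The proposed displacements are added up in registers
which saturate at smaller and smaller radii, and the iterate
follows a weighted average of these registers.

\begin{algorithm}
\label{algo:1}
Let $\varepsilon\in\RPP$ and let $(\omega_j)_{j\in\NN}$ be a
sequence in $\zeroun$ such that $\omega_0=1/(1+\varepsilon)$ and
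$\sum_{j\in\NN}\omega_j=1$. Let $(r_j)_{j\geq1}$ be a decreasing
sequence in $\RPP$ such that $r_j\to0$, and let
$(\ell_n)_{n\in\NN}$ be a nondecreasing sequence in $\NN$ such that
$\ell_n\to\pinf$. Let $x_0\in\HH$, set $s_{j,n}=0$ whenever $j\geq1$
and this vector is not assigned below, and iterate
\begin{equation}
\label{e:algo1}
\begin{array}{l}
\text{for}\;\:n=0,1,\ldots\\
\left\lfloor
\begin{array}{l}
\text{take}\;\:t_n\in\HH\\
g_n=t_n-x_n\\
\text{for}\;\:j=1,\ldots,\ell_n\\
\left\lfloor
\begin{array}{l}
s_{j,n+1}=\dfrac{r_j}{\max\{r_j,\|s_{j,n}+g_n\|\}}(s_{j,n}+g_n)
\end{array}
\right.\\[4mm]
x_{n+1}=x_n+\omega_0g_n+
\sum_{j=1}^{\ell_n}\omega_j(s_{j,n+1}-s_{j,n}).
\end{array}
\right.
\end{array}
\end{equation}
The progress offered by $t_n$ towards a point $z\in\HH$ is denoted
by
\begin{equation}
\label{e:Delta}
\Delta_n(z)=\|x_n-z\|^2-\|t_n-z\|^2.
\end{equation}
\end{algorithm}

\begin{remark}
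\label{r:2}
We comment on the cost and on the origins of
Algorithm~\ref{algo:1}.
\begin{enumerate}
\item
Besides the computation of $t_n$, iteration $n$ consists of
$\ell_n$ projections onto balls, and it stores $\ell_n$ auxiliary
vectors. No growth rate is imposed on $(\ell_n)_{n\in\NN}$, and no
parameter depends on the problem.
\item
The recursion that defines $(s_{j,n})_{n\in\NN}$ is the discrete
\emph{stop operator} of elastoplasticity, and weighted sums of such
operators form the Prandtl--Ishlinskii model of hysteresis. The
energy inequality \eqref{e:energy} below is a discrete form of a
classical one in that theory \cite{Krej96}. What is new, to our
knowledge, is its use with radii tending to $0$ to force strong
convergence of iterative methods.
\item
A Fej\'er monotone sequence has finite length when the target set
has an interior point \cite[Proposition~5.10]{Livre1}. In our
proof, each ball supplies such a point in an auxiliary variable.
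Dry friction is another mechanical device which produces finite
length \cite{Adly20}, but it leads to approximate solutions.
\end{enumerate}
\end{remark}

Here is the main result. No assumption is made on the way in which
the points $(t_n)_{n\in\NN}$ are selected.

\begin{theorem}
\label{t:2}
Let $(x_n)_{n\in\NN}$ and $(t_n)_{n\in\NN}$ be as in
Algorithm~\ref{algo:1}. Then the following hold:
\begin{enumerate}
\item
\label{t:2i}
$(\forall n\in\NN)$ $\|x_{n+1}-t_n\|\leq\varepsilon\|t_n-x_n\|$ and
$\|x_{n+1}-x_n\|\leq\|t_n-x_n\|$.
\item
\label{t:2ii}
For every $z\in\HH$ and all integers $m\geq n\geq0$,
\begin{equation}
\label{e:main}
\|x_m-z\|^2+\sum_{k=n}^{m-1}\Delta_k(z)
\leq(1+\varepsilon)\|x_n-z\|^2.
\end{equation}
\end{enumerate}
Suppose, in addition, that there exists $z\in\HH$ such that
\begin{equation}
\label{e:hyp}
\rho=(1+\varepsilon)\|x_0-z\|^2-
\limsup_{m\to\pinf}\sum_{k=0}^{m-1}\Delta_k(z)<\pinf.
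\end{equation}
Then the following hold as well:
\begin{enumerate}[resume]
\item
\label{t:2iii}
The series $\sum_{n\in\NN}(t_n-x_n)$ converges strongly, and
$(x_n)_{n\in\NN}$ and $(t_n)_{n\in\NN}$ converge strongly to the
same point.
\item
\label{t:2iv}
Let $j\geq1$ and let $n_1<m_1\leq n_2<m_2\leq\cdots\leq n_N<m_N$ be
such that $\ell_{n_1}\geq j$ and
$\min_{1\leq i\leq N}\|x_{m_i}-x_{n_i}\|\geq3r_j$. Then
$N\leq\rho/(2\omega_jr_j^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For every $n\in\NN$ and every $j\in\NN$, set
\begin{equation}
s_{0,n}=\sum_{k=0}^{n-1}g_k,\quad
e_{j,n}=s_{j,n}+g_n-s_{j,n+1},\quad\text{and}\quad
S_{j,n}=
\begin{cases}
\HH,&\text{if}\;\:j=0;\\
B(0;r_j),&\text{if}\;\:1\leq j\leq\ell_n;\\
\{0\},&\text{if}\;\:j>\ell_n.
\end{cases}
\end{equation}
Then $s_{j,0}=0$, $e_{0,n}=0$, and \eqref{e:algo1} becomes
\begin{equation}
\label{e:lift}
(\forall j\in\NN)\quad s_{j,n+1}=\proj_{S_{j,n}}(s_{j,n}+g_n)
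\quad\text{and}\quad x_n=x_0+\sum_{j\in\NN}\omega_js_{j,n},
\end{equation}
where the sum has finitely many nonzero terms. Since the sets
$(S_{j,n})_{n\in\NN}$ grow with $n$,
\begin{equation}
\label{e:in}
(\forall j\in\NN)(\forall n\in\NN)(\forall k\geq n)\quad
s_{j,n}\in S_{j,k}.
\end{equation}

\ref{t:2i}:
By \eqref{e:lift}, \eqref{e:in}, and the firm nonexpansiveness of
projectors,
$\|s_{j,n+1}-s_{j,n}\|^2+\|e_{j,n}\|^2\leq\|g_n\|^2$. It remains to
note that
$x_{n+1}-x_n=\sum_{j\in\NN}\omega_j(s_{j,n+1}-s_{j,n})$, that
$t_n-x_{n+1}=\sum_{j\geq1}\omega_je_{j,n}$, and that
$1-\omega_0\leq\varepsilon$.

\ref{t:2ii}:
Fix $z\in\HH$ and $n\in\NN$. Set
$c_0=s_{0,n}+(z-x_n)/\omega_0$ and, for every $j\geq1$,
$c_j=s_{j,n}$. For every $k\geq n$, define
$E_k=\sum_{j\in\NN}\omega_j\|s_{j,k}-c_j\|^2$. It follows from
\eqref{e:lift} that $\sum_{j\in\NN}\omega_j(s_{j,k}-c_j)=x_k-z$.
Hence, by convexity of $\|\cdot\|^2$ and the choice of
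$(c_j)_{j\in\NN}$,
\begin{equation}
\label{e:sandwich}
\|x_k-z\|^2\leq E_k\quad\text{and}\quad
E_n=(1+\varepsilon)\|x_n-z\|^2.
\end{equation}
In addition, since the weights add up to $1$,
\begin{equation}
\label{e:push}
\sum_{j\in\NN}\omega_j\|s_{j,k}+g_k-c_j\|^2
=E_k+2\scal{x_k-z}{g_k}+\|g_k\|^2=E_k-\Delta_k(z).
\end{equation}
Upon writing $s_{j,k}+g_k-c_j=(s_{j,k+1}-c_j)+e_{j,k}$ in
\eqref{e:push}, expanding, and dropping the terms $\|e_{j,k}\|^2$,
we obtain
\begin{equation}
\label{e:energy}
E_{k+1}+2\sum_{j\in\NN}\omega_j\scal{s_{j,k+1}-c_j}{e_{j,k}}
\leq E_k-\Delta_k(z).
\end{equation}
We have $c_j\in S_{j,k}$, by \eqref{e:in} if $j\geq1$ and trivially
if $j=0$. Therefore, by \eqref{e:lift} and the characterization of
projections, every scalar product in \eqref{e:energy} is
nonnegative. Summing over $k\in\{n,\ldots,m-1\}$ and using
\eqref{e:sandwich} gives \eqref{e:main}.

\ref{t:2iii}:
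Take $n=0$ in the above construction, so that $c_j=0$ for every
$j\geq1$. If $1\leq j\leq\ell_k$ and $e_{j,k}\neq0$, then
$s_{j,k+1}=r_je_{j,k}/\|e_{j,k}\|$. Thus,
$\scal{s_{j,k+1}-c_j}{e_{j,k}}=r_j\|e_{j,k}\|$ for every
$j\in\{1,\ldots,\ell_k\}$. Summing \eqref{e:energy} over
$k\in\{0,\ldots,m-1\}$ and taking the lower limit as $m\to\pinf$,
we get
\begin{equation}
\label{e:diss}
\sum_{k\in\NN}\sum_{j=1}^{\ell_k}\omega_jr_j\|e_{j,k}\|
\leq\frac{\rho}{2}.
\end{equation}
Now fix $j\geq1$, let $k_j$ be the first integer $k$ such that
$\ell_k\geq j$, and set
\begin{equation}
(\forall k\in\NN)\quad
y_k=x_0+\sum_{i=0}^{j-1}\omega_i(s_{i,k}-s_{j,k}).
\end{equation}
Since $\|s_{i,k}\|\leq r_i\leq r_j$ for every $i\geq j$,
\eqref{e:lift} yields
\begin{equation}
\label{e:near}
(\forall k\in\NN)\quad\|x_k-y_k\|=
\Bigg\|\sum_{i=0}^{j-1}\omega_is_{j,k}
+\sum_{i\geq j}\omega_is_{i,k}\Bigg\|\leq r_j.
\end{equation}
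On the other hand,
$y_{k+1}-y_k=\sum_{i=0}^{j-1}\omega_i(e_{j,k}-e_{i,k})$ and
$e_{0,k}=0$. Since $r_i\geq\omega_jr_j$ for $1\leq i<j$, we deduce
from \eqref{e:diss} that
\begin{align}
\label{e:length}
\sum_{k\geq k_j}\|y_{k+1}-y_k\|
&\leq\sum_{k\geq k_j}\Bigg(\|e_{j,k}\|+
\sum_{i=1}^{j-1}\omega_i\|e_{i,k}\|\Bigg)\nonumber\\
&\leq\frac{1}{\omega_jr_j}\sum_{k\geq k_j}\sum_{i=1}^{j}
\omega_ir_i\|e_{i,k}\|
\leq\frac{\rho}{2\omega_jr_j}.
\end{align}
Hence $(y_k)_{k\in\NN}$ is a Cauchy sequence, and \eqref{e:near}
gives $\limsup_{m,n\to\pinf}\|x_m-x_n\|\leq2r_j$. Likewise, since
$s_{0,m}-s_{0,n}=s_{j,m}-s_{j,n}+\sum_{k=n}^{m-1}e_{j,k}$ and
$\sum_{k\geq k_j}\|e_{j,k}\|<\pinf$, we have
$\limsup_{m,n\to\pinf}\|s_{0,m}-s_{0,n}\|\leq2r_j$. As $j$ is
arbitrary and $r_j\to0$, both $(x_n)_{n\in\NN}$ and
$(s_{0,n})_{n\in\NN}$ are Cauchy sequences. In particular,
$t_n-x_n=s_{0,n+1}-s_{0,n}\to0$.

\ref{t:2iv}:
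By \eqref{e:near}, $\|y_{m_i}-y_{n_i}\|\geq r_j$ for every
$i\in\{1,\ldots,N\}$. Since $n_1\geq k_j$, \eqref{e:length} yields
$Nr_j\leq\rho/(2\omega_jr_j)$.
\end{proof}

\begin{remark}
\label{r:3}
For the uncorrected update $x_{n+1}=t_n$, \eqref{e:main} is an
identity with $\varepsilon=0$. Since the factor $1+\varepsilon$
does not depend on $m-n$, every estimate that is obtained by
summing lower bounds on $\Delta_k(z)$ survives with this single
factor. Item~\ref{t:2iv} quantifies strong convergence
independently of the dimension and of the underlying scheme. For
instance, with $r_j=2^{-j}$, $\omega_j=(1-\omega_0)/(j(j+1))$, and
$\ell_n=n$, the iterates make $O(\delta^{-2}\ln^2(1/\delta))$
successive jumps of size at least $\delta$ as $\delta\downarrow0$,
with a constant that depends only on $\varepsilon$ and $\rho$.
\end{remark}

Let us spell out the case of a scheme that satisfies \eqref{e:2}.

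\begin{corollary}
\label{c:1}
Let $Z$ be a nonempty closed convex subset of $\HH$ and suppose
that, in Algorithm~\ref{algo:1}, \eqref{e:2} holds for every
$n\in\NN$. Then the following hold:
\begin{enumerate}
\item
\label{c:1i}
$(x_n)_{n\in\NN}$ is $\sqrt{1+\varepsilon}$-Fej\'er monotone with
respect to $Z$, it converges strongly to a point
$\overline{x}\in\HH$, and $(\forall z\in Z)$
$\sum_{n\in\NN}\Delta_n(z)\leq(1+\varepsilon)\|x_0-z\|^2$.
\item
\label{c:1ii}
Suppose that there exist an integer $M\geq1$ and
$\kappa\in\left]0,1\right]$ such that, for every $n\in\NN$ and
every $z\in Z$, $\sum_{k=n}^{n+M-1}\Delta_k(z)\geq\kappa
d_Z^2(x_n)$. Then $\overline{x}\in Z$ and
\begin{equation}
(\forall n\in\NN)\quad\|x_n-\overline{x}\|^2\leq
\frac{4(1+\varepsilon)^2}{\kappa}
\Big(1-\frac{\kappa}{1+\varepsilon}\Big)^{\lfloor n/M\rfloor}
d_Z^2(x_0).
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
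\ref{c:1i}: Since $\Delta_n\geq0$ on $Z$, this follows from
Theorem~\ref{t:2}\ref{t:2ii}--\ref{t:2iii}.

\ref{c:1ii}: For every $l\in\NN$, set $z_l=\proj_Zx_{lM}$,
$\delta_l=d_Z^2(x_{lM})$, and $R_l=\sum_{i\geq l}\delta_i$.
Applying \eqref{e:main} with $n=lM$ and $z=z_l$ yields
$\kappa R_l\leq(1+\varepsilon)\delta_l$. Hence
$R_{l+1}=R_l-\delta_l\leq qR_l$, where
$q=1-\kappa/(1+\varepsilon)$, and therefore
$\delta_l\leq q^lR_0\leq(1+\varepsilon)q^l\delta_0/\kappa$. This
shows that $\overline{x}\in Z$. Finally, if $n\geq lM$, \ref{c:1i}
places $x_n$ and $\overline{x}$ in
$B(z_l;\sqrt{(1+\varepsilon)\delta_l})$, so that
$\|x_n-\overline{x}\|^2\leq4(1+\varepsilon)\delta_l$.
\end{proof}

Because Theorem~\ref{t:2} is a pathwise statement, it extends to
the stochastic quasi-Fej\'er setting of \cite{Comb15}, which allows
for random activations and for errors.

\begin{corollary}
\label{c:2}
Suppose that $\HH$ is separable and let $(\FF_n)_{n\in\NN}$ be a
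filtration on a probability space. In Algorithm~\ref{algo:1},
suppose that each $t_n$ is an $\FF_{n+1}$-measurable random
variable and that, for some $z\in\HH$,
\begin{equation}
\label{e:sqf}
(\forall n\in\NN)\quad
\EE\big(\|t_n-z\|^2\mid\FF_n\big)+\vartheta_n
\leq(1+\chi_n)\|x_n-z\|^2+\zeta_n\quad\text{a.s.},
\end{equation}
where $\vartheta_n$, $\chi_n$, and $\zeta_n$ are nonnegative
$\FF_n$-measurable random variables such that
$\sum_{n\in\NN}(\chi_n+\zeta_n)<\pinf$ a.s. Then, almost surely,
$(x_n)_{n\in\NN}$ converges strongly and
$\sum_{n\in\NN}\vartheta_n<\pinf$.
\end{corollary}
\begin{proof}
Set $W_n=(1+\varepsilon)\|x_0-z\|^2-\sum_{k=0}^{n-1}\Delta_k(z)$.
This random variable is $\FF_n$-measurable and, by \eqref{e:main},
$W_n\geq\|x_n-z\|^2\geq0$. Since
$W_{n+1}=W_n-\|x_n-z\|^2+\|t_n-z\|^2$, \eqref{e:sqf} yields
$\EE(W_{n+1}\mid\FF_n)+\vartheta_n\leq(1+\chi_n)W_n+\zeta_n$ a.s.
By the Robbins--Siegmund theorem \cite[Theorem~1]{Robb71}, such an
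inequality implies that, almost surely, $(W_n)_{n\in\NN}$ has a
finite limit and $\sum_{n\in\NN}\vartheta_n<\pinf$. Thus,
\eqref{e:hyp} holds almost surely and Theorem~\ref{t:2}\ref{t:2iii}
applies.
\end{proof}

\section{Applications}
\label{sec:4}

In each of the three applications below, Section~\ref{sec:3}
provides the strong convergence, and all that remains is to
identify the limit.

\subsection{Reconstruction from prescribed proximal points}
\label{sec:41}

Following \cite[Section~4]{Comb21}, set $I=J\cup K$,
$T_j=\proj_{C_j}$ for $j\in J$, and $T_k=p_k+\Id-F_k$ for $k\in K$.
These operators are firmly nonexpansive, and the solution set of
\eqref{e:1} is $\bigcap_{i\in I}\Fix T_i$. The next result, with
$V_n=\HH$, thus settles Problem~\ref{prob:1} for every $c>1$. The
computation of $t_n$ in it is the block-iterative extrapolated step
of \cite{Numa06} and \cite[Algorithm~3.9]{Comb21}.

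\begin{proposition}
\label{p:2}
Let $(T_i)_{i\in I}$ be a nonempty at most countable family of
firmly quasinonexpansive operators on $\HH$ such that
$Z=\bigcap_{i\in I}\Fix T_i\neq\varnothing$, and let
$\delta\in\zeroun$. In Algorithm~\ref{algo:1}, compute $t_n$ as
follows:
\begin{equation}
\label{e:algo2}
\left\lfloor
\begin{array}{l}
\text{take a closed affine subspace}\;\:V_n\supset Z\;\:
\text{and set}\;\:u_n=\proj_{V_n}x_n\\
\text{take a nonempty finite set}\;\:I_n\subset I\;\:\text{and}\;\:
\{\alpha_{i,n}\}_{i\in I_n}\subset[0,1]\;\:\text{such that}\\
\qquad\sum_{i\in I_n}\alpha_{i,n}=1\;\:\text{and}\;\:
\nu_n=\sum_{i\in I_n}\alpha_{i,n}\|T_iu_n-u_n\|^2
\geq\delta\max_{i\in I_n}\|T_iu_n-u_n\|^2\\
y_n=\proj_{V_n}\big(\sum_{i\in I_n}\alpha_{i,n}T_iu_n\big)-u_n\\
\text{take}\;\:\lambda_n\in\left[\delta,\pinf\right[\;\:
\text{such that}\;\:\lambda_n\|y_n\|^2\leq\nu_n\\
t_n=u_n+\lambda_ny_n.
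\end{array}
\right.
\end{equation}
Suppose that, for every $i\in I$, the following are satisfied:
\begin{enumerate}[label={\rm[\alph*]}]
\item
\label{p:2a}
There are infinitely many $n\in\NN$ such that $i\in I_n$ or
$\Fix T_i=V_n$.
\item
\label{p:2b}
If $w_n\to w$ and $T_iw_n-w_n\to0$, then $w\in\Fix T_i$.
\end{enumerate}
Then the following hold:
\begin{enumerate}
\item
\label{p:2i}
$(x_n)_{n\in\NN}$ is $\sqrt{1+\varepsilon}$-Fej\'er monotone with
respect to $Z$ and it converges strongly to a point
$\overline{x}\in Z$ such that
$\|\overline{x}-x_0\|\leq(1+\sqrt{1+\varepsilon})d_Z(x_0)$.
\item
\label{p:2ii}
Suppose that the operators $(T_i)_{i\in I}$ are nonexpansive, that
there exists an integer $M\geq1$ such that $(\forall n\in\NN)$
$I=\bigcup_{k=n}^{n+M-1}I_k$, and that on every bounded set
$d_Z\leq\mu\max_{i\in I}\|T_i\cdot-\,\cdot\|$ for some
$\mu\in\RPP$. Then the convergence is linear.
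\end{enumerate}
\end{proposition}
\begin{proof}
By convexity, $\|y_n\|^2\leq\nu_n$, so that $\lambda_n=1$ is always
admissible. Let $z\in Z$. Since $z$, $u_n$, and $t_n$ lie in $V_n$,
\begin{equation}
\scal{z-u_n}{y_n}=
\sum_{i\in I_n}\alpha_{i,n}\scal{z-u_n}{T_iu_n-u_n}\geq\nu_n
\end{equation}
and, in turn,
\begin{align}
\label{e:gain}
\Delta_n(z)
&=\|x_n-u_n\|^2+2\lambda_n\scal{z-u_n}{y_n}-\lambda_n^2\|y_n\|^2
\nonumber\\
&\geq\|x_n-u_n\|^2+\lambda_n\nu_n\nonumber\\
&\geq\|x_n-u_n\|^2+\lambda_n^2\|y_n\|^2=\|t_n-x_n\|^2.
\end{align}
Moreover,
$\lambda_n\nu_n\geq\delta^2\max_{i\in I_n}\|T_iu_n-u_n\|^2$.

\ref{p:2i}: The set $Z$ is closed and convex
\cite[Lemma~3.7]{Comb21}. By Corollary~\ref{c:1}\ref{c:1i},
$(x_n)_{n\in\NN}$ is $\sqrt{1+\varepsilon}$-Fej\'er monotone,
$x_n\to\overline{x}$, and $\Delta_n(z)\to0$. Hence, \eqref{e:gain}
gives $u_n\to\overline{x}$ and
$\max_{i\in I_n}\|T_iu_n-u_n\|\to0$. Let $i\in I$. By \ref{p:2a},
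$T_iu_n-u_n\to0$ along a subsequence, and \ref{p:2b} yields
$\overline{x}\in\Fix T_i$. The bound on $\|\overline{x}-x_0\|$
follows from \eqref{e:3} with $n=0$ and $z=\proj_Zx_0$.

\ref{p:2ii}: Let $\mu$ be associated with the bounded set
$\{x_n\}_{n\in\NN}$. Fix $n\in\NN$ and $z\in Z$, and set
$\sigma=(\sum_{k=n}^{n+M-1}\Delta_k(z))^{1/2}$. Given $i\in I$,
take $k\in\{n,\ldots,n+M-1\}$ such that $i\in I_k$. By
Theorem~\ref{t:2}\ref{t:2i} and \eqref{e:gain},
$\|u_k-x_n\|\leq\|u_k-x_k\|+\sum_{l=n}^{k-1}\|t_l-x_l\|\leq
M\sigma$. Therefore
\begin{equation}
\|T_ix_n-x_n\|\leq\|T_iu_k-u_k\|+2\|u_k-x_n\|
\leq(\delta^{-1}+2M)\sigma.
\end{equation}
Thus $d_Z(x_n)\leq\mu(\delta^{-1}+2M)\sigma$, and
Corollary~\ref{c:1}\ref{c:1ii} applies.
\end{proof}

\begin{remark}
\label{r:4}
In \cite[Theorem~3.11]{Comb21}, the gaps between the activations of
each constraint must be bounded, and a version of \ref{p:2b} is
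needed for weakly convergent sequences. Here, the order of
activation is unrestricted, and \ref{p:2b} holds for every
continuous operator. Under \ref{p:2a} alone, the uncorrected
iteration can fail to converge strongly even for three projectors
onto vector subspaces \cite{Kope17}. On the other hand, the limit
in \cite{Comb21} is the best approximation to $x_0$, whereas ours
is optimal only up to the factor in \ref{p:2i}. By
Proposition~\ref{p:1}, exact optimality cannot be reconciled with
\eqref{e:3}.
\end{remark}

\subsection{Accelerated minimization}
\label{sec:42}

Condition \eqref{e:hyp} does not require the individual terms
$\Delta_n(z)$ to be nonnegative. This makes it possible to treat
FISTA, which need not converge strongly (see \cite{Fist26} or
Theorem~\ref{t:1}), while retaining the bound of
\cite[Theorem~4.4]{Beck09} up to the factor $1+\varepsilon$.

\begin{proposition}
\label{p:3}
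Let $f\colon\HH\to\left]\minf,\pinf\right]$ be proper, lower
semicontinuous, and convex, let $\beta\in\RPP$, and let
$h\colon\HH\to\RR$ be convex and differentiable with a
$\beta$-Lipschitzian gradient. Suppose that the set $Z$ of
minimizers of $\varphi=f+h$ is nonempty. Set $y_0=x_0$ and, in
Algorithm~\ref{algo:1}, compute $t_n$ as follows:
\begin{equation}
\label{e:algo3}
\left\lfloor
\begin{array}{l}
\tau_n=(n+2)/2\\
w_n=(1-\tau_n^{-1})y_n+\tau_n^{-1}x_n\\
y_{n+1}=\prox_{f/\beta}\big(w_n-\beta^{-1}\nabla h(w_n)\big)\\
t_n=x_n+\tau_n(y_{n+1}-w_n).
\end{array}
\right.
\end{equation}
Then $(y_n)_{n\in\NN}$ converges strongly to a point in $Z$ and
\begin{equation}
\label{e:rate}
(\forall n\geq1)\quad\varphi(y_n)-\min\varphi(\HH)\leq
\frac{2(1+\varepsilon)\beta d_Z^2(x_0)}{(n+1)^2}.
\end{equation}
\end{proposition}
\begin{proof}
Set $z=\proj_Zx_0$, $\delta_0=0$, and, for every $n\geq1$,
$\delta_n=\varphi(y_n)-\varphi(z)\in\RP$. By
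\cite[Lemma~2.3]{Beck09}, whose proof is valid in any Hilbert
space,
\begin{equation}
(\forall y\in\HH)\quad\varphi(y_{n+1})\leq\varphi(y)+
\frac{\beta}{2}\big(\|w_n-y\|^2-\|y_{n+1}-y\|^2\big).
\end{equation}
Take $y=(1-\tau_n^{-1})y_n+\tau_n^{-1}z$, which is $z$ if $n=0$.
Then $\tau_n(w_n-y)=x_n-z$ and $\tau_n(y_{n+1}-y)=t_n-z$, and the
convexity of $\varphi$ yields
\begin{equation}
(\forall n\in\NN)\quad
\tau_n^2\delta_{n+1}-\tau_n(\tau_n-1)\delta_n
\leq\frac{\beta}{2}\Delta_n(z).
\end{equation}
Since $\tau_n(\tau_n-1)\leq\tau_{n-1}^2$ for $n\geq1$, summation
gives $0\leq\tau_{n-1}^2\delta_n\leq(\beta/2)
\sum_{k=0}^{n-1}\Delta_k(z)$ for every $n\geq1$. Hence,
\eqref{e:main} implies \eqref{e:rate}, and \eqref{e:hyp} holds. By
Theorem~\ref{t:2}\ref{t:2iii}, $(t_n)_{n\in\NN}$ converges strongly
to a point $\overline{x}$. Furthermore,
$y_{n+1}=(1-\tau_n^{-1})y_n+\tau_n^{-1}t_n$ and thus, by induction,
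$y_n=2\sum_{k=0}^{n-1}(k+1)t_k/(n(n+1))$ for $n\geq1$. It follows
that $y_n\to\overline{x}$. Since $\varphi$ is lower semicontinuous,
\eqref{e:rate} yields $\overline{x}\in Z$.
\end{proof}

\subsection{Stochastic splitting without cocoercivity}
\label{sec:43}

When the forward operator is merely monotone, the forward-backward
iterates need not converge, even in the Euclidean plane and without
noise, as a rotation by $\pi/2$ shows. The classical results
concern the weak convergence of their averages
\cite{Bian16,Pass79}. Algorithm~\ref{algo:1} makes the iterates
themselves converge strongly.

\begin{proposition}
\label{p:4}
Suppose that $\HH$ is separable. Let $A$ and $B$ be maximally
monotone set-valued operators on $\HH$ such that $\dom B=\HH$ and
$A+B$ has a zero. Let $\beta\in\RPP$, let $(\gamma_n)_{n\in\NN}$ be
a sequence in $\RPP$ such that $\sum_{n\in\NN}\gamma_n=\pinf$ and
$\sum_{n\in\NN}\gamma_n^2<\pinf$, and let $(\FF_n)_{n\in\NN}$ be a
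filtration. In Algorithm~\ref{algo:1}, set
\begin{equation}
t_n=(\Id+\gamma_nA)^{-1}(x_n-\gamma_nu_n),
\end{equation}
where $u_n$ is a square-integrable $\FF_{n+1}$-measurable random
variable such that, almost surely, $\EE(u_n\mid\FF_n)\in Bx_n$ and
$\EE(\|u_n\|^2\mid\FF_n)\leq\beta(1+\|x_n\|^2)$. Then, almost
surely, $(x_n)_{n\in\NN}$ converges strongly to a zero of $A+B$.
\end{proposition}
\begin{proof}
Set $b_n=\EE(u_n\mid\FF_n)$, and take $y\in\dom A$, $a\in Ay$, and
$b\in By$. Since $y=(\Id+\gamma_nA)^{-1}(y+\gamma_na)$ and
resolvents are nonexpansive,
$\|t_n-y\|\leq\|x_n-y-\gamma_n(u_n+a)\|$. Together with
$\scal{x_n-y}{b_n-b}\geq0$, this gives
\begin{equation}
\label{e:fb}
\Delta_n(y)\geq2\gamma_n\scal{x_n-y}{a+b}
+2\gamma_n\scal{x_n-y}{u_n-b_n}-\gamma_n^2\|u_n+a\|^2
\quad\text{a.s.}
\end{equation}
First choose $(y,a,b)$ such that $a+b=0$. Conditioning on $\FF_n$
shows that \eqref{e:sqf} holds with $z=y$, $\vartheta_n=0$, and
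$\chi_n=\zeta_n$ equal to a constant multiple of $\gamma_n^2$. By
Corollary~\ref{c:2}, $x_n\to\overline{x}$ a.s.\ for some random
variable $\overline{x}$. In particular, $(x_n)_{n\in\NN}$ is
bounded a.s.

Now let $(y,a,b)$ be arbitrary. Almost surely,
$\sum_{n\in\NN}\gamma_n^2\EE(\|u_n+a\|^2\mid\FF_n)<\pinf$ and
therefore $\sum_{n\in\NN}\gamma_n^2\|u_n+a\|^2<\pinf$. The terms
$\gamma_n\scal{x_n-y}{u_n-b_n}$ are martingale differences with
a.s.\ summable conditional variances, so that their series
converges a.s. By \eqref{e:main}, the partial sums of
$\sum_n\Delta_n(y)$ are bounded above. In view of \eqref{e:fb}, the
same is true a.s.\ of those of $\sum_n\gamma_n\scal{x_n-y}{a+b}$.
Since $\sum_{n\in\NN}\gamma_n=\pinf$ and $x_n\to\overline{x}$, we
obtain $\scal{\overline{x}-y}{a+b}\leq0$ a.s. Applying this to a
countable dense subset of the graph of $A+B$, we find that, almost
surely, $\scal{y-\overline{x}}{v}\geq0$ for every $(y,v)$ in this
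graph. Since $\dom B=\HH$, $A+B$ is maximally monotone
\cite[Corollary~25.5]{Livre1}, and we conclude that
$0\in(A+B)\overline{x}$ a.s.
\end{proof}

\section{Uniformly convex Banach spaces}
\label{sec:5}

The proof of Theorem~\ref{t:2} uses the scalar product, but its
guiding idea does not: each oscillation of a given size should
consume a fixed amount of a finite supply of energy. We implement
it in Banach spaces by averaging the iterate with a stored point
whenever the two are far apart. Averaging with one stored point at
fixed times is the lookahead technique of \cite{Zhan19}. Here,
there is one stored point per scale and the averaging is triggered
by distance. The classical strong convergence theorems for anchored
iterations \cite{Reic80,Shio97} assume that the norm is smooth. No
such assumption is made below.

\begin{theorem}
\label{t:3}
Let $D$ be a closed convex subset of a uniformly convex real Banach
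space $\XX$, and let $(T_i)_{i\in I}$ be continuous operators from
$D$ to $D$. Suppose that there exists $z\in D$ such that
$(\forall i\in I)(\forall x\in D)$ $\|T_ix-z\|\leq\|x-z\|$, as is
the case for nonexpansive operators with a common fixed point. Let
$\ii\colon\NN\to I$ take each value in $I$ infinitely often, and
let $(\omega_j)_{j\geq1}$, $(r_j)_{j\geq1}$, and
$(\ell_n)_{n\in\NN}$ be as in Algorithm~\ref{algo:1}. Let
$x_0\in D$, set $(\forall j\geq1)$ $b_{j,0}=x_0$, and iterate
\begin{equation}
\label{e:algo4}
\begin{array}{l}
\text{for}\;\:n=0,1,\ldots\\
\left\lfloor
\begin{array}{l}
t_n=T_{\ii(n)}x_n\\
L_n=\menge{j\in\{1,\ldots,\ell_n\}}{\|t_n-b_{j,n}\|\geq r_j}\\
\text{if}\;\:L_n=\varnothing\\
\left\lfloor
\begin{array}{l}
x_{n+1}=t_n\;\:\text{and}\;\:(\forall j\geq1)\;\:b_{j,n+1}=b_{j,n}
\end{array}
\right.\\
\text{else}\\
\left\lfloor
\begin{array}{l}
j_n=\min L_n\\
x_{n+1}=(t_n+\omega_{j_n}b_{j_n,n})/(1+\omega_{j_n})\\
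b_{j_n,n+1}=x_{n+1}\;\:\text{and}\;\:
(\forall j\neq j_n)\;\:b_{j,n+1}=b_{j,n}.
\end{array}
\right.
\end{array}
\right.
\end{array}
\end{equation}
Then $(x_n)_{n\in\NN}$ converges strongly to a point in
$\bigcap_{i\in I}\Fix T_i$.
\end{theorem}
\begin{proof}
Take $R>\|x_0-z\|$. By induction, all the points generated by
\eqref{e:algo4} lie in $D\cap B(z;R)$. By \cite[Theorem~2]{Xuhk91},
there exists a strictly increasing function
$\phi\colon\RP\to\RP$ such that $\phi(0)=0$ and, for all $x$ and
$y$ in $B(0;R)$ and all $\lambda\in[0,1]$,
\begin{equation}
\label{e:xu}
\|\lambda x+(1-\lambda)y\|^2\leq\lambda\|x\|^2+(1-\lambda)\|y\|^2
-\lambda(1-\lambda)\phi(\|x-y\|).
\end{equation}
Set $E_n=\|x_n-z\|^2+\sum_{j\geq1}\omega_j\|b_{j,n}-z\|^2$. If
$L_n=\varnothing$, then $E_{n+1}\leq E_n$. Otherwise, we apply
\eqref{e:xu} to $x=t_n-z$, $y=b_{j_n,n}-z$, and
$\lambda=1/(1+\omega_{j_n})$ to get
\begin{equation}
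E_{n+1}\leq E_n-\frac{\omega_{j_n}}{1+\omega_{j_n}}\phi(r_{j_n}).
\end{equation}
Since $0\leq E_n\leq E_0<\pinf$, every integer is selected as $j_n$
only finitely many times.

Now fix $j\geq1$. There exists $N\in\NN$ such that, for every
$n\geq N$, $\ell_n\geq j$ and either $L_n=\varnothing$ or $j_n>j$.
In both cases $j\notin L_n$. Hence, for every $n\geq N$,
$b_{j,n}=b_{j,N}$,
\begin{equation}
\|t_n-b_{j,N}\|<r_j,\quad\text{and}\quad
\|x_{n+1}-t_n\|\leq2R\sup_{l>j}\omega_l.
\end{equation}
As $j$ is arbitrary, $(t_n)_{n\in\NN}$ is a Cauchy sequence and
$x_{n+1}-t_n\to0$. Thus, $(x_n)_{n\in\NN}$ and $(t_n)_{n\in\NN}$
converge strongly to the same point $\overline{x}\in D$. For every
$i\in I$, we have $t_n=T_ix_n$ for infinitely many $n$, and the
continuity of $T_i$ yields $T_i\overline{x}=\overline{x}$.
\end{proof}

\end{document}
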